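\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\K{\mathbf{k}}
\def\cc{\mathcal{C}}
\def\w{\mathcal{W}}
\def\rw{\mathcal{RW}}
\def\qq{\mathcal{Q}}
\def\pp{\mathcal{P}}
\def\hh{\mathcal{H}}
\def\fc{\mathfrak{c}}
\def\e{\epsilon}
\def\ainf{A_\infty}
\def\CC{\mathrm{CC}}
\def\HH{\mathrm{HH}}
\def\cinf{\widehat{\cc}_{\infty}}
\def\winf{\widehat{\w}_{\infty}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ganatra, Gao and Venkatesh constructed an $\ainf$ functor from the Rabinowitz Fukaya category of a Liouville manifold to Efimov's formal punctured neighborhood of infinity of the wrapped Fukaya category, and showed that it is a quasi-equivalence when the manifold is non-degenerate. We give a short proof of both statements.

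The functor is a Toeplitz compression of the Yoneda functor, and its equations are a Bianchi identity. Its invertibility follows from Abouzaid's Cardy relation, by a formal duality argument and a single cobordism. The smooth Calabi-Yau property of the wrapped Fukaya category, an input to the original proof, is obtained along the way.
\end{abstract}

\title[Rabinowitz Fukaya categories and Toeplitz compression]{Rabinowitz Fukaya categories, Toeplitz compression, and the Cardy relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Ganatra, Gao and Venkatesh \cite{GGV} which reconstructs the Rabinowitz Fukaya category of a Liouville manifold from its wrapped Fukaya category.

Rabinowitz Floer homology was defined in \cite{CF}, and was placed in a long exact sequence with symplectic homology and cohomology in \cite{CFO}. For two Lagrangians in a Liouville manifold $X$ of dimension $2n$, the analogous complex is the cone of the continuation map from wrapped Floer chains to wrapped Floer cochains. Using the popsicles of \cite{AS,Se6}, these cones were organized in \cite{GGV} into an $\ainf$ category $\rw=\rw(X)$ containing the wrapped Fukaya category $\w=\w(X)$. On the algebraic side, Efimov \cite{Ef} attaches to a category $\cc$ its \emph{(algebraizable) formal punctured neighborhood of infinity} $\cinf$, whose morphisms are maps of Yoneda modules modulo maps of finite rank. Abouzaid conjectured that the two constructions agree, and this is the main result of \cite{GGV}:

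\begin{thm}[{\cite[Theorem 1.1]{GGV}}]\label{thm:main}
Let $X$ be a Liouville manifold.
\begin{enumerate}[label=(\roman*)]
\item (Theorem \ref{thm:functor} below) There is an $\ainf$ functor $\Phi:\rw\to\winf$, which extends the canonical functor $\w\to\winf$.
\item (Theorem \ref{thm:equivalence} below) For non-degenerate $X$, in particular for Weinstein $X$, the functor $\Phi$ is a quasi-equivalence.
\end{enumerate}
\end{thm}

Here $X$ is \emph{non-degenerate} if the unit of symplectic cohomology lies in the image of the open-closed map $\mathcal{OC}:\HH_{*-n}(\w)\to SH^*(X)$. As in \cite{GGV}, the Weinstein case is included by quoting the fact that Weinstein manifolds are non-degenerate; see \cite{CDGG,GPS} and the references following \cite[Theorem 1.1]{GGV}. The coefficients may be any commutative ring.

The idea behind (i) is classical. Suppose an algebra acts on $V_+\oplus V_-$, and that the corner $V_-\to V_+$ of each operator has finite rank. Then compression to $V_+$ is multiplicative modulo finite rank, as for Toeplitz operators. The category $\rw$ acts on its own morphism spaces, which split in this way with $V_+$ the wrapped Floer complex. Compressing the Yoneda functor gives $\Phi$ by a one-line formula.

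For (ii), the higher terms of the continuation map already form a morphism $\theta:\w\to\w^![n]$ to the inverse dualizing bimodule. The formula for $\Phi$ shows that it is a quasi-equivalence once $\w$ is smooth and $\theta$ is invertible. The Cardy relation says that a Hochschild cycle mapping to the unit gives a \emph{left} inverse of $\theta$. We show that a left inverse of this form forces both smoothness and invertibility, for purely algebraic reasons. To apply the Cardy relation we must recognize Abouzaid's coproduct inside $\theta$. This takes one cobordism, whose domains form half of the moduli space of continuation strips.

\subsection{The smooth Calabi-Yau structure}
The argument reproves the following theorem of Ganatra \cite{Ga1}, without using quilts or the Fukaya category of $X\times X$.

\begin{cor}\label{cor:cy}
If $X$ is non-degenerate, then $\w$ is smooth and $\w\simeq\w^![n]$ as bimodules.
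\end{cor}

\subsection{Relation to earlier work}
The functor is the one found in \cite{GGV}: the two terms of our formula \eqref{eq:phi} count the smooth and broken popsicles which define the maps $\Phi_+$ and $\Phi_-$ there. In \cite{GGV} the functor equations are checked on boundary strata of codimension one and two. Part (ii) is proved by introducing three more families of discs \cite[\S\S3.6--3.8]{GGV}, linking $\Phi_-$ to Ganatra's Calabi-Yau morphism by a chain of homotopies, and then invoking the smoothness and duality theorems of \cite{Ga1}. None of these steps is used here. From \cite{GGV} we take only the construction of the $\ainf$ category $\rw$, which is needed to state the theorem. Beyond the standard foundations of wrapped Floer theory, the one result we import is the Cardy relation of \cite{Ab}, stated as Theorem \ref{thm:cardy}.

Kuwagaki and Shende \cite{KS} compute the morphisms of $\cinf$ when $\cc$ is a localization of a smooth proper category along a subcategory preserved by the Serre functor, and recover from this their description by Rabinowitz wrapping. We assume no such presentation of $\w$. Rivera, Takeda and Wang \cite{RTW} identify $\cinf$, as a bimodule, with the cone of a map $\cc^\vee[-n]\to\cc$ when $\cc$ is smooth and has a non-degenerate pre-Calabi-Yau structure. This is the closest precedent for Proposition \ref{prop:duality}(ii). Smoothness and non-degeneracy, which are hypotheses there, are conclusions of Proposition \ref{prop:duality}(i).

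Several of our tools are borrowed. Compression modulo finite rank underlies Tate's construction of residues \cite{Ta}, and Lemma \ref{lem:bianchi} is an instance of Quillen's calculus of curvatures on the bar construction \cite{Qu}. The idea that a Cardy relation makes a two-output operation inverse to capping with $\mathcal{OC}^{-1}(1)$ is Ganatra's \cite{Ga1}, and the link between that operation and the continuation map appears in \cite{Ga2,GGV}. Deducing perfectness from a zigzag identity is a standard device in the theory of dualizable objects.

\subsection*{Overview of paper}
The algebra is in \S\ref{sec:algebra}. In \S\ref{sec:moduli} we recall popsicles and describe the one additional family of domains, and in \S\ref{sec:rw} we read off some properties of $\rw$ from its definition. Theorem \ref{thm:main} and Corollary \ref{cor:cy} are proved in \S\ref{sec:functor}.

\section{Homological algebra of the formal punctured neighborhood of infinity}\label{sec:algebra}

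This section recalls Efimov's construction and proves two algebraic statements, one for each part of Theorem \ref{thm:main}.

\subsection{Categorical preliminaries}
Fix a commutative ring $\K$. Complexes, including Hochschild chains, are graded cohomologically by $\Z$ or $\Z/2$, and $M^\vee$ is the linear dual. Let $\cc$ be a small $\ainf$ category with cohomological units $e_L$, whose morphism complexes are cofibrant and free as graded modules. The last condition is automatic over a field. It holds for $\w$ over any ring, by extension of scalars from complexes of free abelian groups. We regard the operations $\mu$ as maps of degree one between shifted complexes, so that signs follow the Koszul rule.

We write $\hom$ for complexes of pre-morphisms of $\ainf$ modules or bimodules. The Yoneda modules are $Y^r_L=\cc(-,L)$ and $Y^l_K=\cc(K,-)$. A bimodule $P(A,B)$ is contravariant in $A$ and covariant in $B$. The diagonal bimodule is denoted $\cc$, its linear dual is $\cc^\vee(A,B)=\cc(B,A)^\vee$, and the representable bimodules are
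\[
P_{K,L}=Y^r_L\otimes_\K Y^l_K,\qquad P_{K,L}(A,B)=\cc(A,L)\otimes\cc(K,B).
\]
We use the following standard facts about cohomologically unital modules and bimodules; see \cite[Chapter I]{Se}, \cite{LM}, \cite{Ke} and the algebraic preliminaries in \cite[\S2]{Ga1}.
\begin{enumerate}[label=(\Alph*)]
\item The Yoneda map $M(K)\to\hom(Y^r_K,M)$, $m\mapsto\mu_M(m,-,\dots,-)$, is a quasi-isomorphism, and similarly for left modules.
\item There is a quasi-isomorphism $\Psi:\CC^*(\cc,P)\to\hom(\cc,P)$, natural in $P$, and both sides compute derived morphisms of bimodules. With the bimodule input underlined,
\[
(\Psi\eta)(a_d,\dots,\underline{a_i},\dots,a_1)=\sum_{i\le j\le m\le d}\pm\,\mu_P\big(a_d,\dots,a_{m+1},\eta(a_m,\dots,a_{j+1}),a_j,\dots,a_1\big).
\]
\item Composition gives a quasi-isomorphism $\mu:\CC_*(\cc,P_{K,L})=Y^r_L\otimes_\cc Y^l_K\to\cc(K,L)$.
\item The category $\cc$ is quasi-equivalent to a dg category with cofibrant morphism complexes. Quasi-equivalences preserve the derived categories of modules and bimodules, and Hochschild homology and cohomology with coefficients. These derived categories are compactly generated by the representable objects, and their compact objects are the perfect ones.
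\end{enumerate}

\subsection{The formal punctured neighborhood of infinity}
A pre-morphism $f:M\to N$ of right modules has \emph{finite rank} if, for each fixed $a_l,\dots,a_1$, the image of $m\mapsto f(m,a_l,\dots,a_1)$ lies in a finitely generated $\K$-module. Such pre-morphisms form a two-sided dg ideal $F(M,N)\subset\hom(M,N)$. Since the spaces $Y^r_L(A)$ are free,
\begin{equation}\label{eq:F}
F(M,Y^r_L)=\CC^*(\cc,Y^r_L\otimes M^\vee).
\end{equation}

The Calkin category is the dg quotient of complexes by perfect complexes; its morphisms from $V$ to $V'$ are the cone of $V'\otimes V^\vee\to\hom_\K(V,V')$. By definition $\cinf$ is the image of $\cc$ in Calkin-valued right modules \cite{Ef}, \cite[\S2.3]{GGV}. Thus it is the dg category with the objects of $\cc$ and morphisms
\begin{equation}\label{eq:cinf}
\cinf(K,L)=\hom(Y^r_K,Y^r_L)\oplus\e\,F(Y^r_K,Y^r_L),
\end{equation}
where $\e$ is a graded central symbol of degree $-1$ with $d\e=1$ and $\e^2=0$. (One may pass to split-closed triangulated envelopes on both sides of Theorem \ref{thm:main}; this preserves quasi-equivalences.)

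Let $\mathcal A$ be an $\ainf$ category, and assign an object $D_L$ of a dg category $\mathcal D$ to each object $L$ of $\mathcal A$. Families of multilinear maps
\[
t^k:\mathcal A(L_{k-1},L_k)[1]\otimes\dots\otimes\mathcal A(L_0,L_1)[1]\to\mathcal D(D_{L_0},D_{L_k}),\qquad k\geq0,
\]
form the \emph{convolution dg algebra}. Its differential combines that of $\mathcal D$ with the bar differential of $\mathcal A$, and its product is $(st)(r_k,\dots,r_1)=\sum_j\pm s(r_k,\dots,r_{j+1})\,t(r_j,\dots,r_1)$. An $\ainf$ functor is an element $t$ of degree one, with no length zero term, such that $dt+t^2=0$.

\begin{lem}\label{lem:bianchi}
Let $\mathcal A$ have the same objects as $\cc$, and take $D_L=Y^r_L$. Let $t$ be an element of degree one, with no length zero term, whose curvature $\Omega=dt+t^2$ takes values in $F$. Then $\Phi=t-\e\Omega$ is an $\ainf$ functor $\mathcal A\to\cinf$.
\end{lem}
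\begin{proof}
We have the Bianchi identity $d\Omega=(dt)t-t(dt)=\Omega t-t\Omega$. Therefore
\[
d\Phi+\Phi^2=(dt+t^2-\Omega)+\e\,(d\Omega+t\Omega-\Omega t)=0.\qedhere
\]
\end{proof}

\subsection{Smoothness and duality}
The category $\cc$ is \emph{smooth} if its diagonal bimodule is perfect. The dual of a bimodule $P$ is $P^!(K,L)=\mathbf R\!\hom(P,P_{K,L})$. One has $(P_{K,L})^!\simeq P_{L,K}$, so duality preserves perfect bimodules, and $P^{!!}\simeq P$ when $P$ is perfect. For the diagonal we use the model $\cc^!(K,L)=\CC^*(\cc,P_{K,L})$ given by (B).

A cochain $\Theta\in\CC^n(\cc,\cc^!)$ has length zero components $\theta_L\in\CC^n(\cc,P_{L,L})$. Contracting with the second tensor factor turns these into pre-morphisms
\[
\langle\theta_L\rangle\in F\big((Y^l_L)^\vee,Y^r_L\big),\qquad
\langle\theta_L\rangle(q,a_l,\dots,a_1)=\pm(1\otimes q)\,\theta_L(a_l,\dots,a_1).
\]

\begin{prop}\label{prop:duality}
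Let $\Theta\in\CC^n(\cc,\cc^!)$ be a cocycle. Suppose there is $\sigma\in\HH_{-n}(\cc)$ such that
\[
\mu\big((\Psi\theta_L)_*\sigma\big)\in H^0\cc(L,L)
\]
is invertible for every $L$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\cc$ is smooth, and $\theta=\Psi\Theta:\cc\to\cc^![n]$ is a quasi-isomorphism;
\item for all $K$ and $L$, composition with $\langle\theta_L\rangle$ is a quasi-isomorphism
\[
\hom\big(Y^r_K,(Y^l_L)^\vee\big)\to F(Y^r_K,Y^r_L)[n].
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) The formula for $\Psi$ gives $\theta(e_L)=[\theta_L]$. We work in the derived category of bimodules, so by (D) we may take $\cc$ to be a dg category.

An endomorphism $z$ of the diagonal acts on $H^*\cc(K,L)$ by $x\mapsto z(e_L)x=x\,z(e_K)$. Hence $z$ is invertible if every $z(e_L)$ is. Each $z(e_L)$ is also central in $H^*\cc(L,L)$, so
\begin{equation}\label{eq:central}
\text{an endomorphism of the diagonal which has a left inverse is invertible.}
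\end{equation}

For any bimodule $P$, a class $\xi\in\HH_{-n}(\cc,P)$ defines a bimodule morphism
\[
\xi^\sharp:P^![n]\to\cc,\qquad f\mapsto\pm\mu(f_*\xi),
\]
and $(g_*\xi)^\sharp=\xi^\sharp\circ g^![n]$ for every morphism $g$ out of $P$. The hypothesis says that $\sigma^\sharp\theta$ sends each $e_L$ to an invertible element. So $\sigma^\sharp\theta$ is invertible. In particular $\theta$ is a split monomorphism and $\sigma^\sharp$ is a split epimorphism.

A semi-free resolution of the diagonal is the filtered union of its finitely generated semi-free sub-bimodules, and a Hochschild cycle is a finite sum. Thus $\sigma=g_*\xi$ for some $g:P\to\cc$ with $P$ perfect. The automorphism $\sigma^\sharp\theta$ then factors through the perfect bimodule $P^![n]$. This exhibits the diagonal as a retract of $P^![n]$, so $\cc$ is smooth.

Now $\cc^{!!}\simeq\cc$. The dual of the split epimorphism $\sigma^\sharp$ is therefore, after a shift, a split monomorphism $\rho:\cc^![n]\to\cc$. The composite $\rho\theta$ has a left inverse, so it is invertible by \eqref{eq:central}. Hence $\rho$ also has a right inverse. It follows that $\rho$ is invertible, and so is $\theta$.

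(ii) For a left module $N$, consider the chain map
\[
T_N:\hom(Y^l_L,N)\to\CC^*(\cc,Y^r_L\otimes N)[n],\qquad g\mapsto(1\otimes g)_*\theta_L .
\]
If $N=Y^l_K$, then by (A) it induces the map $H^*\cc(K,L)\to H^{*+n}\cc^!(K,L)$ sending $x$ to $\pm\theta(e_L)\,x=\pm\theta(x)$. This is an isomorphism by (i). On cohomology, $T$ is a natural transformation between two cohomological functors of $N$. Both preserve direct sums, the second because $\cc$ is smooth. Since the modules $Y^l_K$ generate, $T_N$ is a quasi-isomorphism for every cohomologically unital $N$.

Take $N=(Y^r_K)^\vee$, so that the target of $T_N$ is $F(Y^r_K,Y^r_L)[n]$ by \eqref{eq:F}. Transposition $f\mapsto f^t$ is an isomorphism of complexes
\[
\hom\big(Y^r_K,(Y^l_L)^\vee\big)\cong(Y^r_K\otimes_\cc Y^l_L)^\vee\cong\hom\big(Y^l_L,(Y^r_K)^\vee\big).
\]
Finally $\langle\theta_L\rangle\circ f=\pm T_N(f^t)$, since both sides send $(x,a_l,\dots,a_1)$ to
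\[
\sum_j\pm\big(1\otimes f(x,a_l,\dots,a_{j+1})\big)\,\theta_L(a_j,\dots,a_1).\qedhere
\]
\end{proof}

\section{Moduli spaces of domains and maps}\label{sec:moduli}

We recall here the domains that define $\rw$, and then cut one of their moduli spaces in half. The geometric setting is that of \cite{Ab} and \cite[\S\S3.1--3.5]{GGV}. We fix a countable collection of exact, cylindrical Lagrangians with brane structures, and a Hamiltonian which is quadratic at infinity and has non-degenerate chords.

\subsection{Popsicles}\label{sec:popsicles}
The popsicles counted in $\rw$ are discs with boundary punctures $z_0,\dots,z_d$ of weights $w_j\in\{0,-1\}$, carrying $w_0-w_1-\dots-w_d$ interior points called \emph{sprinkles}. Each sprinkle lies on the geodesic from $z_0$ to some $z_j$ with $j\geq1$ and $w_j=-1$, and each geodesic carries at most one. The \emph{outgoing} ends are $z_0$ if $w_0=0$, and those $z_j$, $j\ge1$, with $w_j=-1$. The other ends are \emph{incoming}. The number of outgoing ends is thus one more than the number of sprinkles.

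Fix a regular, universal and conformally consistent choice of Floer data. Counting rigid solutions of Floer's equation gives operations from chords at the incoming ends to chords at the outgoing ends. Transversality, compactness, gluing and orientations are as in \cite{Ab,Se}. The definition of $\rw$ also relies on the usual finiteness property of quadratic Hamiltonians \cite[Appendix B]{Ab}:
\begin{enumerate}[label=(\Alph*),start=5]
\item Given a compactified family of domains and chords at its incoming ends, only finitely many collections of chords at the outgoing ends admit a solution.
\end{enumerate}
Indeed, positivity of energy bounds a positively weighted sum of the outgoing actions from below, and only finitely many chords have action above any given level.

A popsicle without sprinkles has one outgoing end. After cyclic relabeling it is a disc of the kind that defines $\w$. We call the Floer data \emph{normalized} if every such popsicle carries the datum used for that disc in the construction of $\w$ in \cite{Ab}. Normalized data exist, because these popsicles degenerate only to popsicles of the same kind, and the remaining data are chosen inductively. Normalization is a convenience which we remove in \S\ref{sec:data}.

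\subsection{Strips with two outputs}
For $d\ge0$ let $\pp_d$ be the moduli space of popsicles with weights $w_0=\dots=w_d=0$ and $w_{d+1}=-1$. Such a popsicle has one sprinkle. We identify it with $\R\times[0,1]$, with the outgoing ends $z_0$ and $z_{d+1}$ at $-\infty$ and $+\infty$, the sprinkle at $(0,\frac12)$, and $z_j=(s_j,0)$. Then
\[
\pp_d=\{s_1<\dots<s_d\}\subset\R^d .
\]
On each codimension one face of the compactification $\overline\pp_d$, a disc without sprinkles breaks off. This happens in one of three ways:
\begin{enumerate}[label=(\alph*)]
\item a block of at least two consecutive inputs collides;
\item $s_{j+1},\dots,s_d\to+\infty$, for some $0\le j<d$;
\item $s_1,\dots,s_j\to-\infty$, for some $1\le j\le d$.
\end{enumerate}
Each $s_i$ extends to a continuous function $\overline\pp_d\to[-\infty,\infty]$. Where it is finite it is a submersion on every stratum, as one sees by moving the sprinkle. Hence
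\[
\overline\hh_{d,i}=\{s_i\le0\}\subset\overline\pp_d,\qquad 1\le i\le d,
\]
is a compact manifold with corners. We call $z_i$ its \emph{marked} input.

\begin{lem}\label{lem:faces}
The codimension one faces of $\overline\hh_{d,i}$ are:
\begin{enumerate}[label=(\arabic*)]
\item the wall $\{s_i=0\}$, which is the compactified moduli space of discs with two adjacent outputs and $d$ inputs, the $i$th of them marked;
\item the entire faces of type \textup{(c)} with $j\ge i$;
\item products of a smaller $\overline\hh_{d',i'}$ with a moduli space of discs without sprinkles, one for each face of type \textup{(a)}, of type \textup{(b)} with $j\ge i$, and of type \textup{(c)} with $j<i$.
\end{enumerate}
\end{lem}
\begin{proof}
On the wall, the sprinkle is determined by the marked input and can be forgotten. We have $s_i=-\infty$ on the faces in (2), and $s_i=+\infty$ on the faces of type (b) with $j<i$. On every other face, $s_i$ is the coordinate of an input of the component carrying the sprinkle. That input is $z_i$, or the node if $z_i$ belongs to a colliding block.
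\end{proof}

The discs in (1), with the boundary arc between the two outputs labeled by $L$, are those which define Abouzaid's \emph{coproduct} \cite{Ab}. It is a closed bimodule morphism of degree $n$,
\[
\Delta_L:\w\to P_{L,L}.
\]

\section{The Rabinowitz wrapped Fukaya category}\label{sec:rw}

In this section we recall the definition of $\rw$ and record what we need from it. Its objects are those of $\w$, and as graded modules
\[
\rw(K,L)=\w(K,L)\oplus\qq(K,L),\qquad \qq(K,L)=\w(L,K)^\vee[1-n].
\]
The summand $\qq$ is the shifted Floer complex of the negative Hamiltonian, a direct product over chords. The operation $\mu^d_{\rw}$ is the sum of the counts of all popsicles with $d+1$ punctures \cite[\S4]{GGV}. Weight $0$ corresponds to the summand $\w$ and weight $-1$ to the summand $\qq$. Thus an input from $\qq$ is evaluated on the chord at the corresponding outgoing end, and an output in $\qq$ is a functional of the chord at the incoming end $z_0$.

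\begin{lem}\label{lem:rw}
\begin{enumerate}[label=(\roman*)]
\item $\w$ is an $\ainf$ subcategory of $\rw$. In particular $\qq=\rw/\w$ is a $\w$-bimodule.
\item Fix all inputs of $\mu^d_{\rw}$ but one, and let that one range over $\qq$. Then the $\w$-component of the output stays in a finitely generated module.
\item For normalized Floer data, $\qq=\w^\vee[1-n]$ as bimodules.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $w_1=\dots=w_d=0$, there are no sprinkles and $w_0=0$.

(ii) When $w_0=0$, the incoming ends are exactly the inputs from $\w$. These are fixed finite sums of chords, so (E) leaves finitely many possible chords at $z_0$.

(iii) The structure maps of $\qq$ count popsicles with $w_0=-1$ and one input of weight $-1$. These have no sprinkles, so normalization gives
\[
\mu_\qq(b_k,\dots,b_1,q,a_l,\dots,a_1)(x)=\pm\,q\big(\mu_\w(a_l,\dots,a_1,x,b_k,\dots,b_1)\big).
\]
Both sides are oriented compatibly with gluing, so the sign is the Koszul sign of the dual bimodule, after changing the signs of generators of $\qq$ if necessary.
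\end{proof}

Let $\fc(b_k,\dots,b_1,q,a_l,\dots,a_1)$ be the $\w$-component of $\mu_{\rw}$ on one input $q\in\qq$ and further inputs $a_j,b_j\in\w$. For $k=l=0$ this is the continuation map. The $\ainf$ relations with one input from $\qq$ say that $\fc:\qq\to\w$ is a closed bimodule morphism of degree one. Put $Q_L=\qq(-,L)$, and let $\fc_L:Q_L\to Y^r_L$ be the morphism of right modules formed by the terms with $k=0$.

\begin{lem}\label{lem:theta}
For normalized Floer data, there is a cocycle $\Theta\in\CC^n(\w,\w^!)$ whose length zero components $\theta_L$ are the counts over the spaces $\pp_d$, with upper boundary on $L$. Moreover $\fc_L=\langle\theta_L\rangle$.
\end{lem}
\begin{proof}
Let $a_j\in\w(A_{j-1},A_j)$ and $b_j\in\w(B_{j-1},B_j)$. The popsicles defining $\fc$ have two outgoing ends. By (E), their count is an element
\[
\Theta(b_k,\dots,b_1)(a_l,\dots,a_1)\in\w(A_0,B_k)\otimes\w(B_0,A_l)=P_{B_0,B_k}(A_0,A_l).
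\]
This defines a cochain $\Theta\in\CC^n(\w,\w^!)$, and by definition $\fc$ is its contraction with $1\otimes q$. The case $k=0$ gives the assertions about $\theta_L$.

The differential $\delta\Theta$ has four kinds of terms: $\mu_\w$ is applied to consecutive $a$'s, to consecutive $b$'s, to the first output with adjacent inputs, or to the second output with adjacent inputs. Contraction takes them to the four kinds of terms of $\delta\fc$, the last by Lemma \ref{lem:rw}(iii). So $(1\otimes q)\,\delta\Theta=0$ for every $q$. The morphism spaces are free, hence $\delta\Theta=0$.
\end{proof}

\section{The functor from \texorpdfstring{$\rw$ to $\winf$}{RW to the neighborhood of infinity}}\label{sec:functor}

We now construct $\Phi$, which is the identity on objects, and prove that it is a quasi-equivalence when $X$ is non-degenerate.

\subsection{The functor and its equations}
Let $R_L$ be the Yoneda module $\rw(-,L)$, restricted to $\w$. The restricted Yoneda functor, from $\rw$ to right $\w$-modules, is the element
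\[
\tau(r_k,\dots,r_1)(x,a_l,\dots,a_1)=\mu_{\rw}(r_k,\dots,r_1,x,a_l,\dots,a_1),\qquad k\ge1,
\]
of the convolution algebra. The module $R_L$ is the direct sum $Y^r_L\oplus Q_L$ with its structure maps twisted by $\fc_L$. With respect to this decomposition, write
\[
\tau=\begin{pmatrix}t&u\\ v&w\end{pmatrix},\qquad c=\begin{pmatrix}0&\fc\\0&0\end{pmatrix},
\]
where $\fc$ now stands for the length zero element $(\fc_L)_L$. Let $d$ be the differential for the untwisted direct sum, which acts entry by entry. The functor equation for $\tau$ reads
\begin{equation}\label{eq:mc}
d\tau+c\tau+\tau c+\tau^2=0 .
\end{equation}

\begin{thm}[Theorem \ref{thm:main}(i)]\label{thm:functor}
For any Liouville manifold and any choice of Floer data,
\begin{equation}\label{eq:phi}
\Phi=t+\e\,(\fc+u)\,v
\end{equation}
is an $\ainf$ functor $\rw\to\winf$. Its restriction to $\w$ is the Yoneda functor.
\end{thm}
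\begin{proof}
The upper left entry of \eqref{eq:mc} is
\[
dt+t^2=-(\fc+u)\,v .
\]
The values of $\fc$ and $u$ are pre-morphisms $Q_K\to Y^r_L$, and they have finite rank by Lemma \ref{lem:rw}(ii). Since $F$ is an ideal, Lemma \ref{lem:bianchi} applies. On inputs from $\w$, Lemma \ref{lem:rw}(i) shows that $v$ vanishes and that $t$ is the Yoneda functor of $\w$.
\end{proof}

\subsection{Statement of equivalence}

\begin{thm}[Theorem \ref{thm:main}(ii)]\label{thm:equivalence}
When $X$ is non-degenerate, the functor \eqref{eq:phi} is a quasi-equivalence.
\end{thm}

Non-degeneracy enters only through the following result.

\begin{thm}[Cardy relation {\cite[Proposition 1.3 and proof of Theorem 1.1]{Ab}}]\label{thm:cardy}
For every object $L$ and every $\sigma\in\HH_*(\w)$,
\[
\mu\big((\Delta_L)_*\sigma\big)=(-1)^{n(n+1)/2}\,\mathcal{CO}(\mathcal{OC}(\sigma))\in H^*\w(L,L),
\]
where the closed-open map $\mathcal{CO}:SH^*(X)\to H^*\w(L,L)$ sends $1$ to $e_L$.
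\end{thm}

Abouzaid considers finitely many Lagrangians, which suffices because a Hochschild cycle involves only finitely many. He proves the relation by a chain homotopy over $\Z$, so it holds over any $\K$.

\subsection{A homotopy argument}
In this subsection the Floer data are normalized.

\begin{lem}\label{lem:homotopy}
The bimodule morphisms $\Psi\theta_L$ and $\Delta_L$ are homotopic, up to an overall sign.
\end{lem}
\begin{proof}
Choose Floer data on $\overline\hh_{d,i}$ by induction on $d$. On the wall use the data defining $\Delta_L$, and on the other faces of Lemma \ref{lem:faces} use the products of data already chosen. These prescriptions agree at the corners, because in each of them a disc with one output carries the datum for $\w$. Extend them generically over the interior.

Give $\overline\hh_{d,i}$ the orientation of $\overline\pp_d$, label the upper boundary by $L$, and count rigid solutions with the sign rule used for $\theta_L$. By (E) this defines a pre-morphism of bimodules $h:\w[1]\to P_{L,L}$, with components $h(a_d,\dots,\underline{a_i},\dots,a_1)$.

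Consider the boundaries of the one-dimensional spaces of solutions. Away from the wall, each term has the same sign as its counterpart in the equation $\delta\theta_L=0$. The faces (3), together with the breaking of Floer strips, give exactly the terms of $\delta h$. The faces (2) give
\[
\sum_{j\ge i}\pm\,\mu_{P_{L,L}}\big(\theta_L(a_d,\dots,a_{j+1}),a_j,\dots,a_1\big).
\]
This is $\Psi\theta_L$, since the structure maps of $P_{L,L}$ vanish when there are inputs on both sides.

The wall gives the count defining $\Delta_L$, taken with boundary orientations. These are compatible with gluing, as are the orientations used for $\Delta_L$. Each wall is connected, and for $d>1$ it has a face which is the product of a smaller wall and a moduli space of discs. By induction on $d$, the two systems of orientations differ by a single sign. Altogether $\delta h+\Psi\theta_L\pm\Delta_L=0$.
\end{proof}

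\begin{proof}[Proof of Corollary \ref{cor:cy}, and of Theorem \ref{thm:equivalence} for normalized data]
Choose $\sigma\in\HH_{-n}(\w)$ with $\mathcal{OC}(\sigma)=1$. By Lemma \ref{lem:homotopy} and Theorem \ref{thm:cardy},
\[
\mu\big((\Psi\theta_L)_*\sigma\big)=\pm e_L\qquad\text{for every }L.
\]
So Proposition \ref{prop:duality} applies to the cocycle $\Theta$ of Lemma \ref{lem:theta}. Its part (i) is Corollary \ref{cor:cy}.

The linear term $\Phi^1$ sends the subcomplex $\w(K,L)\subset\rw(K,L)$ to the subcomplex $\hom(Y^r_K,Y^r_L)$ of \eqref{eq:cinf} by the Yoneda map. This is a quasi-isomorphism by (A). The product $uv$ needs at least two inputs and does not contribute to $\Phi^1$. Hence the induced map of quotient complexes is, up to sign,
\[
\qq(K,L)\xrightarrow{\ v\ }\hom(Y^r_K,Q_L)\xrightarrow{\ \fc_L\circ\,\ }F(Y^r_K,Y^r_L)[1].
\]
By Lemma \ref{lem:rw}(iii) we have $Q_L=(Y^l_L)^\vee[1-n]$. The first arrow is the Yoneda map of this module, and is a quasi-isomorphism by (A). The second is a quasi-isomorphism by Proposition \ref{prop:duality}(ii), because $\fc_L=\langle\theta_L\rangle$. The five lemma shows that $\Phi^1$ is a quasi-isomorphism. As $\Phi$ is the identity on objects, it is a quasi-equivalence.
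\end{proof}

\subsection{Arbitrary Floer data}\label{sec:data}
It remains to remove the normalization, which we do by the usual doubling argument \cite[\S10a]{Se}.

\begin{proof}[End of the proof of Theorem \ref{thm:equivalence}]
Take two copies $L$ and $L'$ of each Lagrangian. Use the given data on popsicles labeled entirely by first copies, and normalized data on those labeled entirely by second copies. Extend inductively to mixed labels. This produces categories $\w^{tot}\subset\rw^{tot}$, and a functor $\Phi^{tot}$ by Theorem \ref{thm:functor}.

The continuation class $L\to L'$ is an isomorphism in $H^0\w^{tot}$. Multiplication by it, on either side, acts on $\w^{tot}$ and on $\qq^{tot}$ by continuation maps, and so acts invertibly on $H^*\rw^{tot}$. Its image under $\Phi^{tot}$ is an isomorphism too, since $\Phi^{tot}$ extends the Yoneda functor. Thus $\Phi^{tot}$ is a quasi-isomorphism on morphisms from $K$ to $L$ if and only if it is one on morphisms from $K'$ to $L'$.

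Each copy of $\w$ includes into $\w^{tot}$ by a quasi-equivalence. By (A), (D) and \eqref{eq:F}, restricting modules to that copy is a quasi-isomorphism on the complexes \eqref{eq:cinf}. By \eqref{eq:phi}, restriction takes $\Phi^{tot}$ to the functor $\Phi$ of that copy. The theorem holds for the second copy, and therefore for the first.
\end{proof}

\begin{thebibliography}{CDGG}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 191--240.

\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem[CDGG]{CDGG} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, arXiv:1712.09126.

\bibitem[CF]{CF} K. Cieliebak and U. Frauenfelder, \emph{A Floer homology for exact contact embeddings}, Pacific J. Math. \textbf{239} (2009), 251--316.

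\bibitem[CFO]{CFO} K. Cieliebak, U. Frauenfelder and A. Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 957--1015.

\bibitem[Ef]{Ef} A. I. Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.

\bibitem[Ga1]{Ga1} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[Ga2]{Ga2} S. Ganatra, \emph{Categorical non-properness in wrapped Floer theory}, arXiv:2104.06516.

\bibitem[GGV]{GGV} S. Ganatra, Y. Gao and S. Venkatesh, \emph{Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity}, arXiv:2212.14863.

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024), 499--635.

\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{27} (1994), 63--102.

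\bibitem[KS]{KS} T. Kuwagaki and V. Shende, \emph{Adjoints, wrapping, and morphisms at infinity}, C. R. Math. \textbf{363} (2025), 205--212.

\bibitem[LM]{LM} V. Lyubashenko and O. Manzyuk, \emph{$A_\infty$-bimodules and Serre $A_\infty$-functors}, in Geometry and dynamics of groups and spaces, Progr. Math. \textbf{265}, Birkh\"auser, 2008.

\bibitem[Qu]{Qu} D. Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{68} (1988), 139--174.

\bibitem[RTW]{RTW} M. Rivera, A. Takeda and Z. Wang, \emph{Algebraic string topology from the neighborhood of infinity}, arXiv:2308.09684.

\bibitem[Se1]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem[Se2]{Se6} P. Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. VI}, arXiv:1810.07119.

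\bibitem[Ta]{Ta} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{1} (1968), 149--159.

\end{thebibliography}

\end{document}
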